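\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\d{\partial}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\hat{\Lambda}}
\def\Fo{\mathcal{F}}
\def\Ham{\mathscr{H}}
\def\As{\Lambda^{(-)}}
\def\ev{\mathrm{ev}}
\def\around{\circlearrowleft}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newenvironment{Proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Partial fractions and the fermionic limit\\[2pt] of the Calogero--Sutherland system}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Khoroshkin and Matushko expressed the Hamiltonians of the fermionic Calogero--Sutherland system with
infinitely many particles through vertex operators. We give a short algebraic proof that these
operators commute and reduce to the $N$-particle Hamiltonians for every $N$. It rests on one partial
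fraction expansion and Taylor's formula, and it yields a formula without integrals for the limiting
Dunkl operator.
\end{abstract}

\section{Introduction}

The quantum Calogero--Sutherland (CS) system has several limits as the number of particles grows.
Uglov \cite{Uglov} treated fermions with spin by means of semi-infinite wedges. For bosons, Nazarov
and Sklyanin \cite{NS} and Sergeev and Veselov \cite{SV} wrote the higher Hamiltonians in terms of
power sums. In the form given in \cite{SV}, and extended to spin in \cite{KMS}, the construction has
three steps: single out one variable, apply a power of the Dunkl operator, and sum over the choices
of that variable.

Khoroshkin and Matushko \cite{KM} carried this over to antisymmetric wave functions. The three steps
become operators $\iota$, $D$ and $\E$, built from vertex operators $\Psi(z)$ and $\Psi^*(z)$. Their
main result is that the operators $\Ham_k=\E D^k\iota$ on $\F=\C[p_0,p_1,\ldots]$ satisfy
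$$
\pi_N\Ham_k=\bar H_k^{(N)}\pi_N,\qquad [\Ham_k,\Ham_l]=0,
$$
where $\bar H_k^{(N)}$ are the $N$-particle Hamiltonians and
$\pi_Nv=\langle0|\Psi(x_N)\cdots\Psi(x_1)v$. Their proof first rewrites each step through finite
analogs of the vertex operators, with the help of Schur polynomials, and then compares these
expressions with their limits on an auxiliary space $U$. A second approach \cite{KM2}, which allows
spin, deforms contours in double integrals of fermionic matrix elements. It leaves the polynomial
dependence on the zero mode unproved. Explicit Hamiltonians at special couplings are given in \cite{M}.

We prove the main result of \cite{KM}, for the same operators, by a shorter route. Let $P(z)$ be the
series in the power sums that specializes to $\prod_j(z-x_j)$. We work in the space $W$ spanned by
the derivatives of $P(z)$ with polynomial coefficients. On $W$, Taylor's formula reduces the double
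integral $\E$ to one coefficient of a ratio $f(z)/P(z)$. The partial fraction expansion of this ratio
computes both the antisymmetrization and the difference part of the Dunkl operator. No finite vertex
operators, Schur polynomials or contour deformations are needed, and $p_0$ remains a variable
throughout. The passage from $U$ to $W$ also closes a gap, since the antisymmetrization lemma of
\cite{KM} does not hold on all of $U$.

Several ingredients are not ours. The separation of vectors by their finite evaluations is used in
\cite{SV}. Identity (\ref{fin1}) is classical and is equivalent to \cite[Proposition 2]{KM}. The
reduction of the Dunkl operator to an antisymmetrization in $N-1$ variables comes from \cite{KM}.
Formula (\ref{Eform}) is a variant of the familiar bosonization of $\mathcal W_{1+\infty}$, see for
instance \cite{LT}. Our contribution is the space $W$, the use of identity (\ref{fin2}) to show that
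$D$ preserves it, and the resulting formula (\ref{Dform}).

Section 2 recalls the finite model. The proof occupies Sections 3 and 4, and Section 5 transfers the
result to the Fock space.

\section{The finite model}

Fix $\beta\in\C$ and $N\ge1$. Let $K_{ij}$ exchange $x_i$ and $x_j$. The Heckman--Dunkl operators
$$
\D_i=x_i\frac{\d}{\d x_i}+\beta x_i\sum_{j\ne i}\frac{1-K_{ij}}{x_i-x_j}
$$
act on $\C[x_1,\dots,x_N]$ and satisfy $K_{ij}\D_i=\D_jK_{ij}$. Let $\As_N$ be the space of
antisymmetric polynomials, and $\As_{1,N-1}$ the space of polynomials antisymmetric in
$x_2,\dots,x_N$. The fermionic Hamiltonian $\bar H_k^{(N)}$, $k\ge0$, is the restriction of
$\sum_i\D_i^k$ to $\As_N$. On this space $\D_j^k=-K_{1j}\D_1^k$ for $j\ge2$, so
\begin{equation}\label{Hfin}
\bar H_k^{(N)}=\bar\E_N\,\D_1^k,\qquad\text{where}\qquad \bar\E_N=1-\sum_{j\ge2}K_{1j}.
\end{equation}

The operators $\bar H_k^{(N)}$ commute \cite{Heck,Pol}. This is taken as known in \cite{KM}; for
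completeness we recall the argument of Polychronakos. The rational Dunkl operators
$\nabla_i=x_i^{-1}\D_i$ commute \cite{Dunkl}, and $[\nabla_i,x_j]=-\beta K_{ij}$ for $i\ne j$. Hence
$[\D_i,\D_j]=\beta[K_{ij},\D_i]$. It follows that
$[\D_i^k,\D_j]=\beta[K_{ij},\D_i^k]=\beta[\D_j^k,K_{ij}]$, and then
$$
[\D_i^k,\D_j^l]=\beta\Big(\sum_{a=0}^{k+l-1}-\sum_{a=0}^{k-1}-\sum_{a=0}^{l-1}\Big)
\D_j^aK_{ij}\D_j^{k+l-1-a}.
$$
The right side is symmetric in $k,l$. So $[\bar H_k^{(N)},\bar H_l^{(N)}]$ is both symmetric and
antisymmetric in $k,l$, and it vanishes.

\section{Polynomial wave functions}

For a Laurent series $h$ in $z^{-1}$, let $h_+$ be its polynomial part and $\oint h$ its coefficient
of $z^{-1}$. Rational functions of $z$ are expanded at infinity, and a prime means $\d/\d z$. In this
section
$$
P(z)=\prod_{j=1}^N(z-x_j),\qquad \Delta=\Delta(x_1,\dots,x_N)=\prod_{i<j}(x_i-x_j).
$$
To a polynomial $f(z)$ whose coefficients are symmetric polynomials in \emph{all} of $x_1,\dots,x_N$
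we attach the wave function
$$
\bar f=\Delta(x_2,\dots,x_N)\,f(x_1)=\Delta\,\frac{f(x_1)}{P'(x_1)}\ \in\ \As_{1,N-1}.
$$

\begin{Lemma}\label{L1}
For every such $f$,
\begin{align}
\bar\E_N\bar f&=\Delta\oint\frac fP\,,\label{fin1}\\
\sum_{j\ge2}\frac{1-K_{1j}}{x_1-x_j}\,\bar f&=\overline{f'-P'\cdot(f/P)_+}\,.\label{fin2}
\end{align}
\end{Lemma}
\begin{Proof}
Expand in partial fractions:
$$
\frac{f(z)}{P(z)}=q(z)+\sum_{j=1}^N\frac{c_j}{z-x_j},\qquad q=(f/P)_+,\qquad
c_j=\frac{f(x_j)}{P'(x_j)}.
$$
We have $\bar f=\Delta c_1$ and $K_{1j}\bar f=-\Delta c_j$ for $j\ge2$. So the coefficient of $z^{-1}$
gives (\ref{fin1}). Now multiply the expansion by $P(z)$ and differentiate at $z=x_1$. The derivative
of $P(z)/(z-x_j)$ at this point is $P'(x_1)/(x_1-x_j)$ for $j\ge2$, and for $j=1$ it is the sum of
these $N-1$ expressions. Thus
$$
f'(x_1)-P'(x_1)q(x_1)=P'(x_1)\sum_{j\ge2}\frac{c_1+c_j}{x_1-x_j}.
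$$
Multiplication by $\Delta(x_2,\dots,x_N)$ gives (\ref{fin2}).
\end{Proof}

\section{The limiting system}

\textbf{1.} Let $\F=\C[p_0,p_1,\ldots]$, and let $V$ be the space of series
$\sum_{j\le j_0}z^{p_0+j}v_j$ with $v_j\in\F$. From now on
$$
P(z)=z^{p_0}\exp\Big(-\sum_{n>0}\frac{p_n}{nz^n}\Big),\qquad
S_y=\exp\Big(\sum_{n\ge0}y^n\frac{\d}{\d p_n}\Big).
$$
The operator $S_y$ is the substitution $p_n\mapsto p_n+y^n$, $n\ge0$. In particular it sends
$z^{p_0}$ to $z^{p_0+1}$, and
\begin{equation}\label{shift}
S_y^{\pm1}P(z)=(z-y)^{\pm1}P(z),
\end{equation}
with $(z-y)^{-1}$ expanded in powers of $y/z$. The vertex operators of \cite{KM} are
$$
\Psi(z)=P(z)S_z,\qquad \Psi^*(z)=P(z)^{-1}S_z^{-1}.
$$

Let $\ev_N$ be the substitution $p_n=x_1^n+\dots+x_N^n$, $n\ge0$. It turns $P(z)$ into the polynomial
of Section 3. The functional $\langle0|$ sets all $p_n$ equal to zero. For $v\in\F$ and $F\in V$ put
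$$
\pi_Nv=\langle0|\Psi(x_N)\cdots\Psi(x_1)v,\qquad
\rho_NF=\langle0|\Psi(x_N)\cdots\Psi(x_2)F(x_1),\qquad \iota v=\Psi(z)v.
$$
Then $\rho_N\iota=\pi_N$ by definition. (In \cite{KM} the map $\rho_N$ is called $\pi_{N-1,1}$, and
$\pi_{N-1,i}=-K_{1i}\rho_N$ for $i\ge2$.) By (\ref{shift}) we have $\pi_Nv=\Delta\,\ev_Nv$. Likewise
$\rho_NF$ is $\Delta(x_2,\dots,x_N)$ times the value of $F(x_1)$ at $p_n=x_2^n+\dots+x_N^n$.

These maps \emph{separate vectors}: if $\pi_Nv=0$ for all large $N$, then $v=0$. Indeed, $v$ is a
polynomial in some $p_1,\dots,p_r$ with coefficients in $\C[p_0]$. For $N\ge r$ the first $r$ power
sums are algebraically independent, so each coefficient vanishes at all large integers. Applying this
to each $v_j$, we get the same property for the maps $\rho_N$ on $V$.
\medskip

\textbf{2.} Put $P_m=\d_z^mP/m!$ and let
$$
W=\sum_{m\ge0}P_m(z)\,\F[z]\ \subset\ V
$$
be the space of finite combinations of the $P_m$ with coefficients in $\F[z]$. It is stable under
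$\d_z$ and under multiplication by $\F[z]$. Since $S_z$ is an automorphism of $\F[z]$, the space $W$
is spanned by the series
$$
F_m(g)=P_m(z)\cdot S_zg(z),\qquad m\ge0,\quad g\in\F[z].
$$
Note that $\iota v=F_0(v)$. Differentiation of (\ref{shift}) gives
\begin{equation}\label{leib}
S_yP_{m+1}(z)=(z-y)P_{m+1}(z)+P_m(z).
\end{equation}
Evaluate this in $x_2,\dots,x_N$ and set $y=z=x_1$. We see that $P_m(x_1)$, evaluated in
$x_2,\dots,x_N$, equals $P_{m+1}(x_1)$, evaluated in all $N$ variables. Therefore
\begin{equation}\label{key}
\rho_NF_m(g)=\bar f,\qquad\text{where}\qquad f=\ev_N(P_{m+1}\,g).
\end{equation}
In particular $\rho_N$ maps $W$ to $\As_{1,N-1}$.
\medskip

\textbf{3.} The limiting antisymmetrization of \cite{KM} is
\begin{equation}\label{Edef}
\E F=\frac1{(2\pi i)^2}\int_{z\around0}dz\int_{u\around z}du\,\frac{\Psi^*(u)F(z)}{u-z}.
\end{equation}
The inner integral is the constant term of the Laurent expansion of $\Psi^*(u)F(z)$ in powers of
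$u-z$, and the outer one is $\oint$. This makes sense for $F\in W$. Indeed, by (\ref{shift}) the
series $S_u^{-1}F(z)$ is an element of $W[u]$ divided by a power of $z-u$, and $P(u)^{-1}$ is expanded
at $u=z$ by Taylor's formula. The factors $z^{\pm p_0}$ cancel, so $\E F\in\F$.

\begin{Lemma}\label{L2}
We have
\begin{equation}\label{Eform}
\E F_m(g)=\oint\frac{P_{m+1}\,g}{P}.
\end{equation}
Consequently $\pi_N\E=\bar\E_N\rho_N$ on $W$ for all $N\ge1$.
\end{Lemma}
\begin{Proof}
By (\ref{shift}), the Leibniz rule and Taylor's formula $P(u)=\sum_jP_j(z)(u-z)^j$,
$$
S_u^{-1}P_m(z)=-\sum_{j=0}^m\frac{P_j(z)}{(u-z)^{m+1-j}}
=-\frac{P(u)}{(u-z)^{m+1}}+P_{m+1}(z)+O(u-z).
$$
The polynomial $R(u,z)=S_u^{-1}S_zg(z)$ equals $g(z)$ at $u=z$. Multiplying by $R(u,z)/P(u)$, we get
$$
\Psi^*(u)F_m(g)=-\frac{R(u,z)}{(u-z)^{m+1}}+\frac{P_{m+1}(z)g(z)}{P(z)}+O(u-z).
$$
The constant term of the first summand is a polynomial in $z$, so $\oint$ kills it. This proves
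(\ref{Eform}). The second claim follows from (\ref{Eform}), (\ref{key}) and (\ref{fin1}).
\end{Proof}

\textbf{4.} The limiting Dunkl operator of \cite{KM} is $D=z\d_z+\beta zT$, where
\begin{equation}\label{Tdef}
\begin{gathered}
TF(z)=\frac1{(2\pi i)^2}\int_{w\around0}dw\int_{u\around w}du\,\frac{\Psi^*(u)G(z,w)}{u-w},\\
G(z,w)=\frac{\Psi(w)F(z)-\Psi(z)F(w)}{z-w}.
\end{gathered}
\end{equation}
The integrals are taken for $w\ll z$. That is, we expand $G=\sum_{j\le j_0}z^{p_0+j}G_j(w)$ and apply
$\E$ to each $G_j$.

For $F\in W$ every $G_j$ lies in $W$, taken in the variable $w$. Indeed, the coefficients of
$\Psi(w)F(z)$ have the form $\Psi(w)v$. Further, $\Psi(z)F(w)=P(z)S_zF(w)$, and by (\ref{shift}) and
(\ref{leib}) $S_zF(w)$ is a polynomial in $z$ with coefficients in $W$. Multiplication by $P(z)$ and
by $(z-w)^{-1}$ produces, at each power of $z$, a finite combination with coefficients in $\F[w]$.
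Since $\Psi^*(u)z^{p_0}=z^{p_0-1}\Psi^*(u)$, we obtain
$$
TF=\sum_{j\le j_0}z^{p_0+j-1}\,\E G_j\ \in\ V.
$$

\begin{Lemma}\label{L3}
We have
\begin{equation}\label{Tform}
TF_m(g)=(m+2)F_{m+1}(g)+F_m(g')-F_0\big((P_{m+1}g/P)_+\big).
\end{equation}
The operator $D$ preserves $W$, and $\rho_ND=\D_1\rho_N$ on $W$ for all $N\ge1$.
\end{Lemma}
\begin{Proof}
Let $F=F_m(g)$, $\phi=\rho_NF$ and $N\ge2$. Apply Lemma \ref{L2} to each $G_j$ in the variables
$x_2,\dots,x_N$. Both $x_1^{p_0-1}$ in $N-1$ variables and $x_1^{p_0}$ in $N-2$ variables evaluate to
$x_1^{N-2}$, so
\begin{align*}
\rho_NTF&=\Big(1-\sum_{j\ge3}K_{2j}\Big)\langle0|\Psi(x_N)\cdots\Psi(x_3)G(x_1,x_2)\\
&=\Big(1-\sum_{j\ge3}K_{2j}\Big)\frac{1-K_{12}}{x_1-x_2}\,\phi
=\sum_{j\ge2}\frac{1-K_{1j}}{x_1-x_j}\,\phi .
\end{align*}
The last step uses $K_{2j}\phi=-\phi$. On the other hand,
$(P_{m+1}g)'=(m+2)P_{m+2}\,g+P_{m+1}\,g'$ and $P'=P_1$. So by (\ref{key}) and (\ref{fin2}) the last
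sum is the image under $\rho_N$ of the right side of (\ref{Tform}), and this holds for every $N\ge1$.
As the maps $\rho_N$ with $N\ge2$ separate vectors, (\ref{Tform}) follows. Hence $TW\subset W$, and
the formula for $\rho_NTF$ holds for $N=1$ too. It remains to note that $z$ and $\d_z$ preserve $W$,
and that $\rho_N$ turns them into $x_1$ and $\d/\d x_1$.
\end{Proof}

\textbf{5.} We now obtain the main result of \cite{KM}, which is Proposition 4 there together with
the diagram preceding it.

\begin{Prop}\label{main}
For every $\beta\in\C$ and $k\ge0$ the operator $\Ham_k=\E D^k\iota:\F\to\F$ is well defined, and
$$
\pi_N\Ham_k=\bar H_k^{(N)}\pi_N\qquad\text{for all }N\ge1.
$$
The operators $\Ham_k$ commute with each other.
\end{Prop}
\begin{Proof}
The identity $\rho_N\iota=\pi_N$, Lemma \ref{L3} and Lemma \ref{L2} give the three commutative squares
$$
\begin{CD}
\F @>{\iota}>> W @>{D^k}>> W @>{\E}>> \F\\
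@V{\pi_N}VV @V{\rho_N}VV @V{\rho_N}VV @VV{\pi_N}V\\
\As_N @>{\subset}>> \As_{1,N-1} @>{\D_1^k}>> \As_{1,N-1} @>{\bar\E_N}>> \As_N .
\end{CD}
$$
By (\ref{Hfin}) the bottom row is $\bar H_k^{(N)}$. Then
$\pi_N[\Ham_k,\Ham_l]=[\bar H_k^{(N)},\bar H_l^{(N)}]\pi_N=0$ for all $N$, and the maps $\pi_N$
separate vectors.
\end{Proof}

\textbf{6. Comments.} Write $\d_n=n\,\d/\d p_n$ for $n>0$. Differentiating $F_m(g)$ and using
(\ref{Tform}), we get
\begin{equation}\label{Dform}
\begin{split}
DF_m(g)={}&\big(m+1+(m+2)\beta\big)F_{m+1}(zg)
+F_m\Big((1+\beta)zg'+\sum_{n>0}z^n\d_ng\Big)\\
&-\beta F_0\big(z\,(P_{m+1}g/P)_+\big).
\end{split}
\end{equation}
Together with (\ref{Eform}) this computes $\Ham_k$ in $k$ algebraic steps. It shows that $\Ham_k$ is
a differential operator of order at most $k$ in $p_1,p_2,\ldots$ with coefficients in $\F$. The
coefficients of such an operator are determined by its action on $\F$, so the relations
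$[\Ham_k,\Ham_l]=0$ also hold between the normally ordered expressions in the Heisenberg generators.
For example, $\Ham_0=p_0$ and
\begin{align*}
\Ham_1={}&\sum_{n>0}p_n\d_n+(1+2\beta)\binom{p_0}2,\\
\Ham_2={}&\sum_{a,b>0}\big(p_{a+b}\d_a\d_b+(1+\beta)p_ap_b\d_{a+b}\big)
+\sum_{n>0}\big((2+3\beta)p_0-1-2\beta-\beta n\big)p_n\d_n\\
&+(1+2\beta)\Big((2+3\beta)\binom{p_0}3+(1+\beta)\binom{p_0}2\Big),
\end{align*}
in agreement with \cite{KM}.

The identity $\pi_N\E=\bar\E_N\rho_N$ is stated in \cite[Lemma 3]{KM} on the space $U\supset W$ of all
$F\in V$ such that every $\rho_NF$ is a polynomial. No map $\E:U\to\F$ has this property. To see this,
take
$$
F(z)=z^{p_0}\exp\Big(\sum_{n>0}\frac{(-1)^{n-1}p_n}{nz^n}\Big).
$$
Then $\rho_NF=\bar f$ for the polynomial
$f(z)=\big(\prod_j(z+x_j)-(-1)^N\prod_j(z-x_j)\big)/(2z)$, so $F\in U$. By (\ref{fin1}),
$\bar\E_N\rho_NF=\frac12\big(1-(-1)^N\big)\Delta$. But for $v\in\F$ the value of $\Delta^{-1}\pi_Nv$
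at $x_1=\dots=x_N=0$ is a polynomial in $N$. A smaller domain is therefore necessary. Nothing is lost
for the Hamiltonians, because $W$ contains all the vectors $D^k\iota v$.

\section{Passage to the Fock space}

The bosonic Fock space is $\Fo=\bigoplus_{c\in\Z}\Fo_c$, where $\Fo_c=\C[p_1,p_2,\ldots]|c\rangle$,
$p_0|c\rangle=c|c\rangle$ and $e^{\d/\d p_0}|c\rangle=|c-1\rangle$. Here $\langle0|$ takes the
constant term on $\Fo_0$ and vanishes on the other sectors. Let $\tilde\pi_N$ and $\tilde\Ham_k$ be
defined on $\Fo$ by the same vertex operator formulas as $\pi_N$ and $\Ham_k$. The next statement
contains \cite[Proposition 5]{KM}.

\begin{Prop}
The operators $\tilde\Ham_k$ commute, and
$\tilde\pi_N\tilde\Ham_k=\bar H_k^{(N)}\tilde\pi_N$ for all $N\ge1$.
\end{Prop}
\begin{Proof}
Let $\sigma_c:\F\to\Fo_c$ be the surjection $v\mapsto v|_{p_0=c}\,|c\rangle$. From the definitions,
$$
\Psi(z)\sigma_c=\sigma_{c-1}\Psi(z),\qquad \Psi^*(z)\sigma_c=\sigma_{c+1}\Psi^*(z).
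$$
The other operations in $D$ and $\E$ are multiplication by series with scalar coefficients,
differentiation and extraction of coefficients. They commute with the specialization of $p_0$. Hence
$\tilde\Ham_k\sigma_c=\sigma_c\Ham_k$ and $\tilde\pi_N\sigma_c=\delta_{c,N}\,\pi_N$. Both claims now
follow on each $\Fo_c$ from Proposition \ref{main}.
\end{Proof}

\end{document}
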